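\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\vp}{\varphi_0}
\newcommand{\lap}{\triangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Morita invariance of modular curvature]
{A short proof of the Morita invariance of modular curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

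\begin{abstract}
Lesch and Moscovici proved that the Gaussian curvature of a noncommutative
two-torus, defined as the gradient of the Ray--Singer functional, does not
depend on the Heisenberg module used to compute it. We give a short,
self-contained proof of this theorem, of their formulas for the curvature
densities and the determinant, and of the extremal property of constant
curvature. A ladder operator identity replaces the twisted pseudodifferential
calculus and its trace formula. One integration by parts replaces the
rearrangement computations, and shows that the Ray--Singer functional is the
integrated Dirichlet energy of the resolvent of the conformal factor.
\end{abstract}

\maketitle

\section*{Introduction}

On a noncommutative torus, curvature is read off from the constant term of a
heat trace. For a conformal metric with Weyl factor $k=e^{h/2}$, Connes and
Tretkoff \cite{CT} showed that the total curvature vanishes. The local
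curvature was found by Connes and Moscovici \cite{CM} and by Fathizadeh and
Khalkhali \cite{FK}, and in \cite{CM} it was related to the gradient of the
Ray--Singer determinant. Lesch and Moscovici \cite{LM} then let the Laplacian
act on a Heisenberg module. They computed the curvature densities and the
determinant, located the extremum of the latter, and discovered that its
gradient is the same for all modules.

Their proof constructs a pseudodifferential calculus for twisted crossed
products, and transfers it to the module by a trace formula for the Heisenberg
representation. The resolvent symbol is integrated with the Rearrangement Lemma
\cite{CM,Les}. The evaluation of the resulting anomaly, its positivity, and the
gradient for the trivial module are imported from \cite{CM}. For the trivial
module the computation has since been reorganized by Iochum and Masson
\cite{IM} (Volterra series, rational tori), by Liu \cite{Liu} (variational
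calculus of divided differences), and by van Nuland, Sukochev and Zanin
\cite{NSZ} (multiple operator integrals). We know of no second proof for
Heisenberg modules.

In this paper we obtain all four results of \cite{LM} without these tools. Two
observations make this possible. The first is that the holomorphic structure
$\partial$ of the module both implements a derivation of the algebra and shifts
the eigenspaces of the flat Laplacian. A summation by parts then shows that
high energy traces see an element of the algebra only through its canonical
trace. The second is that, in terms of $b_r=(r+e^{-h})^{-1}$, the relevant
coefficient of the resolvent is a total derivative plus a \emph{single} term.
The curvature density on functions and the Ray--Singer functional become
\[
 -k^{-1}\int_0^\infty b_r\,\lap(b_r)\,b_r\;r\,dr\;k^{-1}-\frac c2
 \qquad\text{and}\qquad
 \text{const}+\frac N2\int_0^\infty\|\delta b_r\|_2^2\;r\,dr .
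\]
The module enters only through its curvature $c$ and its density of states $N$,
and positivity is evident. The modular functions of \cite{CM,LM} play no role
in the argument. We recover them at the end from one elementary integral.

Several ingredients are borrowed. The recursion for the resolvent is the usual
parametrix construction, written with commutators instead of symbols. The
variation of the zeta function is the classical argument used in \cite{CM,LM},
and divided differences were brought to the subject by Lesch \cite{Les}. For
matrix-valued potentials on Euclidean space, the Dirichlet energy of the
resolvent is familiar in physics as the two-derivative term of Chan's expansion
of the one-loop effective action \cite{Chan}; see also Salcedo \cite{Sal}.

Section \ref{S1} states the results and deduces those on the determinant from
the curvature formula. That formula is proved in Sections \ref{S2} and
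\ref{S3}. Section \ref{S4} rewrites it in terms of $\log k^2$ and compares it
with \cite{LM}, whose arXiv numbering we use.

\section{Background and main results}\label{S1}

\subsection{The noncommutative torus}
Let $\cA=\cA_\theta$ be the Fr\'echet $*$-algebra of rapidly decreasing series
in two unitaries with $U_2U_1=e^{2\pi i\theta}U_1U_2$. It is stable under
holomorphic functional calculus. Let $\vp$ be its canonical trace,
$\|a\|_2^2=\vp(a^*a)$, and let $\delta_1,\delta_2$ be the derivations with
$\delta_jU_j=2\pi iU_j$ and $\delta_jU_l=0$ for $j\ne l$. Given $\tau\in\C$
with $\Im\tau>0$ and a real scale factor $\rho\ne0$, put
\[
 \delta=\rho^{-1}(\delta_1+\bar\tau\delta_2),\qquad
 \delta^*=-\rho^{-1}(\delta_1+\tau\delta_2),\qquad \lap=\delta\delta^* .
\]
The derivations $\delta$ and $\delta^*$ multiply $U_1^mU_2^n$ by
$\omega=2\pi i\rho^{-1}(m+\bar\tau n)$ and by $\bar\omega$. Hence they commute
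and are mutually adjoint. Each has kernel $\C$ and is continuously invertible
on $\ker\vp$.

\subsection{Heisenberg modules}
Write $\theta=g\theta'$ with $g=(g_{ij})\in\operatorname{SL}(2,\Z)$ and
$g_{21}\neq0$. The Heisenberg module of degree $q=g_{21}$, rank
$\rho=g_{21}\theta'+g_{22}$ and slope $\mu=q/\rho$ is the Schwartz space
$\cE\subset L^2(\R\times\Z/q\Z)$, with
\begin{gather*}
 (U_1f)(x,\alpha)=e^{2\pi i(x/\rho-\alpha/q)}f(x,\alpha),\qquad
 (U_2f)(x,\alpha)=f(x-1/q,\alpha-g_{11}),\\
 \partial=\frac d{dx}+2\pi i\mu\bar\tau x .
\end{gather*}
This is the module called $\cE'$ in \cite{LM}. We attach to it the constants
\[
 c=4\pi\mu\,\Im\tau,\qquad N=\frac{|\rho|}{4\pi\Im\tau}.
\]
Directly from the definitions,
\begin{equation}\label{rel}
 [\partial,a]=\delta a,\qquad[\partial^*,a]=\delta^*a\quad(a\in\cA),
 \qquad[\partial,\partial^*]=c .
\end{equation}
The flat Laplacians $L^+=\partial\partial^*$ and $L^-=\partial^*\partial$ are
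harmonic oscillators. They have an orthonormal eigenbasis in $\cE$, and the
eigenvalues of $L^\pm$ are
\begin{equation}\label{spec}
 |c|\bigl(n+\tfrac12\bigr)\pm\tfrac c2\quad(n=0,1,2,\dots),
 \qquad\text{each of multiplicity } |q|=N|c| .
\end{equation}
Nothing about $\cE$ beyond \eqref{rel} and \eqref{spec} will be used.

We also admit the \emph{trivial module} $\cE=\cA\subset L^2(\cA,\vp)$, with
$\partial=\delta$, $c=0$ and $N=\rho^2/(4\pi\Im\tau)$. It too satisfies
\eqref{rel}.

\begin{remark}
Modules are always compared for the same derivation $\delta$. To use the
unscaled derivation $\delta_1+\bar\tau\delta_2$ for all of them, replace
$\partial$ by $\rho\partial$, as in the Dirac operator of
\cite[Prop.~1.9]{LM}, and $(c,N)$ by $(\rho^2c,\rho^{-2}N)$. The statements and
proofs below, expressed through $c$ and $N$, are unchanged.
\end{remark}

\subsection{Curvature}
Fix $h=h^*\in\cA$ and put $k=e^{h/2}$, $w=e^{-h}$. With $D$ the closure of
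$k\partial$, the Laplacians on functions and on forms are
\[
 P^+=DD^*=k\partial\partial^*k,\qquad P^-=D^*D=\partial^*k^2\partial .
\]
They have finite-dimensional kernels and the same nonzero eigenvalues. By the
min-max principle these are comparable to those of $L^-$, locally uniformly in
$h$.

For $r\ge0$ let $b_r=(r+w)^{-1}$. Since $b_r=r^{-1}+O(r^{-2})$ in $\cA$ as
$r\to\infty$, the following integrals converge in $\cA$:
\begin{equation}\label{K}
\begin{split}
 \cK_k^+&=-k^{-1}\Bigl(\int_0^\infty b_r\,\lap(b_r)\,b_r\;r\,dr\Bigr)k^{-1},\\
 \cK_k^-&=\int_0^\infty\bigl(r\,b_r\,\lap(b_r)\,b_r
            +\delta^*(b_r)\,\delta(b_r)\bigr)\,r\,dr .
\end{split}
\end{equation}
They make no reference to the module.

\begin{theorem}[Curvature densities]\label{Tcurv}
Let $\cE$ be a Heisenberg module or the trivial module, and let $a\in\cA$.
There is an asymptotic expansion
\[
 \Tr\bigl(a\,e^{-tP^\pm}\bigr)\sim\sum_{j\ge0}{\rm a}_{2j}(a,P^\pm)\,t^{j-1},
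 \qquad t\searrow0,
\]
uniform for $h$ and $a$ in compact sets, with
${\rm a}_0(a,P^\pm)=N\vp(ak^{-2})$ and
\begin{equation}\label{a2}
 {\rm a}_2(a,P^\pm)=N\vp\Bigl(a\bigl(\cK_k^\pm\mp\tfrac c2\bigr)\Bigr).
\end{equation}
Moreover, with $\nabla=-\operatorname{ad}h$ and the notation of Section
\ref{S4},
\begin{equation}\label{modular}
 \cK_k^\pm=K_\pm(\nabla)(\lap h)
   +H^\Re_\pm(\nabla^1,\nabla^2)(\square^\Re h)
   +H^\Im_\pm(\nabla^1,\nabla^2)(\square^\Im h),
\end{equation}
where the functions are given by \eqref{plus} and \eqref{minus}.
\end{theorem}

This is \cite[Theorem 1.12]{LM}, supplemented by the closed form \eqref{K}.
The rest of this section does not use \eqref{modular}.

\subsection{The Ray--Singer functional and its gradient}
Write $P=P^+$, and let $\Pi$ be the orthogonal projection onto $\ker P$. For
$a\in\cA$ and $\Re z>1$ put
\[
 \zeta(a,z)=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}
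      \Tr\bigl(a(e^{-tP}-\Pi)\bigr)\,dt .
\]
By Theorem \ref{Tcurv} this function continues holomorphically to
$\C\setminus\{1\}$, with local bounds that are uniform for $h$ and $a$ in
compact sets, and
\begin{equation}\label{zeta0}
 \zeta(a,0)={\rm a}_2(a,P)-\Tr(a\Pi).
\end{equation}
By definition $\log\Det P=-\zeta'(1,0)$. Let $\Pi_0$ be the orthogonal
projection onto $\ker L^+$, and let $W=\Pi_0w\Pi_0$, viewed as an operator on
$\ker L^+$. Define
\[
 F_\cE(h)=-\log\Det P-\tfrac12Nc\,\vp(h)+\log\det W .
\]
If $\mu>0$, the last term is absent and $Nc=|q|$, so this is the functional of
\cite{LM}. For the trivial module $\det W=\vp(e^{-h})$, and $F_\cA$ is the
functional of \cite{CM}. We allow $\mu<0$ as well. As in \cite{LM}, the
gradient is defined by
\[
 N\vp(a\,\grad_hF_\cE)
   =\frac d{d\varepsilon}\Big|_{\varepsilon=0}F_\cE(h+\varepsilon a),
 \qquad a=a^*\in\cA .
\]

\begin{theorem}[Gradient formula and Morita invariance]\label{Tgrad}
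For every Heisenberg module $\cE$,
\[
 \grad_hF_\cE=-\frac12\int_{-1}^1e^{uh/2}\,\cK_k^+\,e^{-uh/2}\,du
   =\grad_hF_\cA .
\]
\end{theorem}

\begin{proof}
We treat $\cE$ and $\cA$ together. Let a dot denote the derivative along the
line $h+\varepsilon a$, and put
\begin{equation}\label{y}
 y=\dot kk^{-1}+k^{-1}\dot k=-k\dot wk
   =\frac12\int_{-1}^1e^{-uh/2}\,a\,e^{uh/2}\,du .
\end{equation}
By \eqref{rel}, all the operators $P$ have the domain of $L^+$, and they depend
smoothly on $\varepsilon$ as bounded maps from this domain. Since
$\dot P=\dot kk^{-1}P+Pk^{-1}\dot k$, Duhamel's formula gives
\[
 \frac d{d\varepsilon}\Tr e^{-tP}=-t\Tr(yPe^{-tP})
    =t\frac d{dt}\Tr(ye^{-tP}).
\]
The rank of $\Pi$ is constant, so $\dot\zeta(1,z)=-z\,\zeta(y,z)$ for
$\Re z>1$. Integrated in $\varepsilon$, this identity continues to $z=0$ by the
uniform bounds. Thus $\log\Det P$ is a primitive of $\zeta(y,0)$.

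As $\ker P=k^{-1}\ker L^+$, we have $\Pi=k^{-1}W^{-1}\Pi_0k^{-1}$, and so
$\Tr(y\Pi)=-\Tr(\dot WW^{-1})$. Also $\vp(y)=\vp(a)$. By \eqref{zeta0} and
\eqref{a2},
\[
 \frac d{d\varepsilon}\log\Det P
  =N\vp(y\,\cK_k^+)-\tfrac12Nc\,\vp(a)+\frac d{d\varepsilon}\log\det W ,
\]
that is,
\begin{equation}\label{Fdot}
 \dot F_\cE=-N\vp(y\,\cK_k^+).
\end{equation}
Now insert the last expression in \eqref{y} and use the trace property.
\end{proof}

\begin{theorem}[Determinant formula and extremal value]\label{Tdet}
For a Heisenberg module or the trivial module,
\begin{equation}\label{energy}
 F_\cE(h)=F_\cE(0)+\frac N2\int_0^\infty\|\delta b_r\|_2^2\;r\,dr .
\end{equation}
For a Heisenberg module $F_\cE(0)=\frac12|q|\log\frac{|c|}{2\pi}$. The minimum
of $F_\cE$ is attained exactly when $h$ is a scalar. Equivalently, it is
attained exactly when the connection compatible with $\partial$ and with the
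Hermitian metric $\langle w\,\cdot,\cdot\rangle$ has constant curvature.
\end{theorem}

\begin{proof}
Put $y=-k\dot wk$ and \eqref{K} into \eqref{Fdot}. Since
$\dot b_r=-b_r\dot wb_r$,
\[
 \dot F_\cE=N\int_0^\infty\vp(\dot b_r\,\lap b_r)\,r\,dr
   =\frac N2\,\frac d{d\varepsilon}\int_0^\infty\|\delta b_r\|_2^2\;r\,dr .
\]
Integration from $0$ to $h$ gives \eqref{energy}. For $h=0$, \eqref{spec} gives
$\zeta(1,z)=|q|\,|c|^{-z}\zeta_R(z)$. The value of $F_\cE(0)$ follows from the
values $\zeta_R(0)=-\frac12$ and $\zeta_R'(0)=-\frac12\log2\pi$ of the Riemann
zeta function. The integral in \eqref{energy} vanishes if and only if all $b_r$
are scalars, that is, if and only if $h$ is.

The compatible connection consists of $\partial$ and its adjoint
$w^{-1}\partial^*w$ for the new metric. Its curvature is
$[\partial,w^{-1}\partial^*w]=c+\delta(w^{-1}\delta^*w)$, which is scalar if
$w$ is. Conversely, suppose it is scalar. Applying $\vp$ gives
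$\delta(w^{-1}\delta^*w)=0$, so $\delta^*w=zw$ with $z\in\C$. Applying $\vp$
again gives $z=0$, so $w$ is scalar. (The same holds if the metric is defined
by any other nonzero power of $k$.)
\end{proof}

Theorems \ref{Tgrad} and \ref{Tdet} cover \cite[Theorems 1.15--1.17 and
Corollary 1.18]{LM}; see also \eqref{polyakov} below.

\section{Traces on the eigenspaces of the flat Laplacians}\label{S2}

For $r\in\R$ let $\Pi_r^\pm$ be the orthogonal projection onto
$\ker(L^\pm-r)$. It is zero unless $r$ is an eigenvalue. The number of
eigenvalues in $[0,r]$ is $O(1+r)$. By \eqref{rel},
\begin{equation}\label{ladder}
 \Pi_r^\pm\partial=\partial\,\Pi^\pm_{r+c},\qquad
 \Pi_r^\pm\partial^*=\partial^*\Pi^\pm_{r-c},\qquad
 \Pi_r^+\partial=\partial\,\Pi_r^- .
\end{equation}
In particular $\|Y\Pi_r^\pm\|=O((1+r)^{p/2})$ for any word $Y$ of length $p$
in $\partial,\partial^*$.

Let $\cF$ be the space of smooth functions $f:\R\to\cA$ which, with all their
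derivatives, decrease rapidly at $+\infty$ in every seminorm of $\cA$. For
$f\in\cF$ and $0<t\le1$ put
\[
 S_t^\pm(f,Y)=\sum_r\Tr\bigl(f(tr)\,Y\,\Pi_r^\pm\bigr).
\]
The two bounds above give
\begin{equation}\label{crude}
 |S_t^\pm(f,Y)|\le\text{const}\cdot t^{-1-p/2}\,
    \sup_{r\ge0}\,(1+r)^{2+p/2}\|f(r)\| .
\end{equation}

\begin{lemma}\label{Ltrace}
Let $f\in\cF$. If $Y=\partial^p$ or $Y=(\partial^*)^p$ with $p\ge1$, then
$S_t^\pm(f,Y)=O(t^\infty)$. If $Y=1$, there is a complete asymptotic expansion
in integer powers of $t$, beginning with
\[
 S_t^\pm(f,1)=\frac Nt\int_0^\infty\vp(f(r))\,dr\mp\frac{Nc}2\,\vp(f(0))+O(t).
\]
\end{lemma}

\begin{proof}
Let $Y=\partial^p$ with $p\ge0$. (For $(\partial^*)^p$, replace
$\partial,\delta,c$ by $\partial^*,\delta^*,-c$.) Since $\Pi_r^\pm$ has
finite-dimensional range contained in $\cE$, we may move $\partial$ around the
trace. So by \eqref{rel} and \eqref{ladder}, for $a\in\cA$,
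\[
 \Tr\bigl(\delta(a)\,\partial^p\,\Pi_r^\pm\bigr)
   =\Tr\bigl(a\,\partial^{p+1}(\Pi^\pm_{r+c}-\Pi^\pm_r)\bigr).
\]
Put $Tf=f(\cdot-tc)-f$. Summation by parts gives
$S_t^\pm(\delta f,\partial^p)=S_t^\pm(Tf,\partial^{p+1})$. Each application of
$T$ gains a factor $t$, so by \eqref{crude}
\[
 S_t^\pm(\delta^nf,\partial^p)=S_t^\pm(T^nf,\partial^{p+n})
     =O\bigl(t^{(n-p)/2-1}\bigr).
\]
As $\delta$ is invertible on $\ker\vp$, the function $f-\vp(f)$ lies in
$\delta^n\cF$ for every $n$. It therefore contributes $O(t^\infty)$, and we may
assume that $f$ is scalar.

Suppose $c\ne0$. If $p\ge1$, every summand vanishes by \eqref{ladder}. If
$p=0$, the claim is the Euler--Maclaurin formula for the progression
\eqref{spec}.

Suppose $c=0$. Then the sum is $\sum_\omega f(t|\omega|^2)\,\omega^p$, taken
over a lattice in $\C$ of covolume $\pi/N$. By Poisson summation it equals
$N/\pi$ times the corresponding integral over $\C$, up to $O(t^\infty)$. That
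integral is $0$ for $p\ge1$, and $\frac\pi t\int_0^\infty f$ for $p=0$.
\end{proof}

\section{The resolvent expansion and the proof of Theorem \ref{Tcurv}}\label{S3}

In this section we prove the heat expansion and \eqref{a2}. Each estimate
involves only finitely many seminorms of $a$, $k$ and $k^{-1}$, which gives the
asserted uniformity.

\subsection{Set-up}
Let $\lambda$ range over
$\Lambda=\{|\lambda|\ge1,\ |\arg\lambda|\le3\pi/4\}$, and let $C$ be the
boundary of $\Lambda$, oriented upwards. For $0<t\le1$,
\begin{equation}\label{contour}
 e^{-tP^\pm}=\frac1{2\pi i}\int_{C/t}e^{t\lambda}(P^\pm+\lambda)^{-1}\,d\lambda .
\end{equation}
Both resolvents are expressed through $R=(L^++\lambda w)^{-1}$:
\begin{equation}\label{res}
 (P^++\lambda)^{-1}=k^{-1}Rk^{-1},\qquad
 (P^-+\lambda)^{-1}=\lambda^{-1}(1-\partial^*R\,\partial).
\end{equation}
The second formula is the identity
$\lambda(D^*D+\lambda)^{-1}=1-D^*(DD^*+\lambda)^{-1}D$. By the spectral
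theorem, $R$ and $\partial^*R=D^*(DD^*+\lambda)^{-1}k$ are uniformly bounded on
$\Lambda$.

For $r\ge0$ put $b=(r+\lambda w)^{-1}$, so that
$\|b\|=O((r+|\lambda|)^{-1})$. A \emph{coefficient of degree $m$} is a finite
sum of products of $b$, $r$, $\lambda$ and elements of $\cA$, each product
being homogeneous of degree $m$ in $(r,\lambda)$. Since
$\delta b=-\lambda\,b\,\delta(w)\,b$, and likewise for $\delta^*$, both
derivations preserve the coefficients of degree $m$.

If $\sigma$ is such a coefficient and $Y$ is a word of length $p$ in
$\partial,\partial^*$, we give the term $\sigma Y$ the \emph{weight} $2m+p$.
Let $\cD_n$ consist of the finite sums of terms of weight at most $n$. From
\eqref{rel},
\begin{equation}\label{comm}
 [L^+,\sigma]=\delta(\sigma)\partial^*+\delta^*(\sigma)\partial+\lap\sigma,
 \quad[L^+,\partial]=-c\,\partial,\quad[L^+,\partial^*]=c\,\partial^* .
\end{equation}
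Thus $\cD_n\cD_{n'}\subset\cD_{n+n'}$ and $[L^+,\cD_n]\subset\cD_{n+1}$.
Moreover $\|Q\Pi_r^\pm\|=O((r+|\lambda|)^{n/2})$ for $Q\in\cD_n$.

\subsection{Existence of the expansion}
Define
\[
 Q_0=b,\qquad Q_{j+1}=-b\,[L^+,Q_j].
\]
Then $Q_j\in\cD_{-2-j}$. Since the derivatives of $b$ carry a factor $\lambda$,
also $\lambda^{-1}Q_j\in\cD_{-4-j}$ for $j\ge1$. Fix $M\ge3$ and define two
elements of $\cD_{-2}$:
\[
 B^+=\sum_{j=0}^MQ_j,\qquad
 B^-=wb-\lambda^{-1}\delta^*(b)\,\partial
      -\lambda^{-1}\sum_{j=1}^M\partial^*Q_j\,\partial .
\]
We have $(L^++\lambda w)Q_j\Pi_r^+=(b^{-1}Q_j+[L^+,Q_j])\Pi_r^+$. The sum over
$j$ telescopes, and gives
\[
 R\,\Pi_r^+=B^+\Pi_r^+-R\,[L^+,Q_M]\,\Pi_r^+ .
\]
Insert this into \eqref{res}, using $\partial\Pi_r^-=\Pi_r^+\partial$ and
$(1-\partial^*b\,\partial)\Pi_r^-=(\lambda wb-\delta^*(b)\partial)\Pi_r^-$:
\[
 (P^-+\lambda)^{-1}\Pi_r^-
   =B^-\Pi_r^-+\lambda^{-1}\partial^*R\,[L^+,Q_M]\,\partial\,\Pi_r^- .
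\]
Both remainders have norm $O((r+|\lambda|)^{-M/2})$, so the sum over $r$ of
their trace norms is $O(|\lambda|^{1-M/2})$. Put $a^+=k^{-1}ak^{-1}$ and
$a^-=a$. Then \eqref{contour} yields
\begin{equation}\label{heat}
 \Tr(ae^{-tP^\pm})=\sum_r\frac1{2\pi i}\int_{C/t}e^{t\lambda}
   \Tr\bigl(a^\pm B^\pm\Pi_r^\pm\bigr)\,d\lambda+O(t^{M/2-2}).
\end{equation}

By \eqref{rel}, a word with $i$ letters $\partial$ and $j$ letters
$\partial^*$ equals $\partial^{i-j}$ or $(\partial^*)^{j-i}$, followed by a
monic polynomial in $L^\pm$ of degree $\min(i,j)$. In front of $\Pi_r^\pm$ we
replace $L^\pm$ by $r$, which does not raise the weight. We are left with terms
$\sigma Y$ in which $Y$ is a power of $\partial$ or of $\partial^*$. Here $Y=1$
exactly when the original word was \emph{balanced}, meaning $i=j$.

If $\sigma$ has degree $-m$, the term $\sigma Y$ contributes to \eqref{heat}
the amount
\begin{equation}\label{term}
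 t^{m-1}S_t^\pm(a^\pm f_\sigma,Y),\qquad
 f_\sigma(r)=\frac1{2\pi i}\int_Ce^\lambda\sigma(r,\lambda)\,d\lambda .
\end{equation}
The function $f_\sigma$ belongs to $\cF$. Indeed, $\sigma(r,\cdot)$ is
holomorphic off $-r\spec(k^2)$ and has polynomial growth. So $C$ may be
replaced by a large circle, which extends $f_\sigma$ smoothly to $\R$. For
$r>0$ it may also be replaced by $r\gamma$, where $\gamma$ is a fixed loop
around $-\spec(k^2)$ in the open left half-plane. Then
$f_\sigma(r)=\frac{r^{1-m}}{2\pi i}\int_\gamma
e^{r\lambda}\sigma(1,\lambda)\,d\lambda$, which decays exponentially with all
its derivatives.

By Lemma \ref{Ltrace}, only balanced words contribute, and for them
\eqref{term} has an expansion in $t^{m-2},t^{m-1},\dots$. Since $M$ is
arbitrary, the heat expansion exists. Only $m=1$ and $m=2$ affect ${\rm a}_0$
and ${\rm a}_2$.

\subsection{The terms with $m=1$}
These are $b$ in $B^+$ and $wb$ in $B^-$. They have $f_\sigma=k^2e^{-rk^2}$
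and $f_\sigma=e^{-rk^2}$, respectively. In both cases
$\vp(a^\pm f_\sigma)=\vp(ae^{-rk^2})$, so the contribution is
\begin{equation}\label{first}
 \frac Nt\,\vp(ak^{-2})\mp\frac{Nc}2\,\vp(a)+O(t).
\end{equation}

\subsection{The terms with $m=2$}
Let $\sigma$ have degree $-2$. By homogeneity and analytic continuation,
$\int_0^\infty\sigma(r,\lambda)\,dr=\lambda^{-1}\int_0^\infty\sigma(r,1)\,dr$
on $\Lambda$. Hence $\int_0^\infty f_\sigma\,dr=\int_0^\infty\sigma(r,1)\,dr$,
and the contribution is
\begin{equation}\label{second}
 N\vp\Bigl(a^\pm\int_0^\infty\sigma(r,1)\,dr\Bigr)+O(t).
\end{equation}
It remains to find the balanced terms of weight $-4$. By \eqref{comm},
\begin{align*}
 Q_1&=-b\,\delta(b)\,\partial^*-b\,\delta^*(b)\,\partial-b\lap b,\\
 Q_2&=b\,\delta^*(b\,\delta b)\,\partial\partial^*
      +b\,\delta(b\,\delta^*b)\,\partial^*\partial+\cdots,
\end{align*}
where the dots stand for unbalanced terms of weight $-4$ and for terms of lower
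weight. So the total coefficients of degree $-2$ for $B^+$ and $B^-$ are
\[
 \sigma^+=-b\lap b+rb\bigl(\delta^*(b\,\delta b)+\delta(b\,\delta^*b)\bigr),
 \qquad
 \sigma^-=\lambda^{-1}r\bigl(\delta^*(b\,\delta b)-\sigma^+\bigr).
\]
The first summand of $\sigma^-$ arises when $\partial^*$ is moved past
$b\,\delta(b)$ in $\partial^*Q_1\partial$. Note that $c$ does not occur.

Now set $\lambda=1$, so that $b=b_r$ and $db/dr=-b^2$. By the Leibniz rule,
\begin{align*}
 \delta^*(b\,\delta b)+\delta(b\,\delta^*b)&=\lap(b^2)+b\lap b-\lap(b)\,b,\\
 \frac d{dr}(rb\lap b)&=b\lap b-rb^2\lap b-rb\lap(b^2).
\end{align*}
Therefore
\begin{align*}
 \sigma^+&=-r\,b\,\lap(b)\,b-\frac d{dr}\bigl(rb\lap b\bigr),\\
 \sigma^-&=r^2\,b\,\lap(b)\,b+r\,\delta^*(b)\,\delta(b)
             +\frac d{dr}\bigl(r^2b\lap b\bigr).
\end{align*}
Since $b\lap b=O(r^{-3})$, the derivatives integrate to zero. Thus
\eqref{second} equals $N\vp(a\,\cK_k^\pm)+O(t)$. Together with \eqref{first},
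this proves the formulas for ${\rm a}_0$ and ${\rm a}_2$. \qed

\section{The curvature in terms of $\log k^2$}\label{S4}

\subsection{Notation}
For $\Phi$ holomorphic near $\spec(h)^{n+1}$ put
\[
 \Phi(a_1\otimes\dots\otimes a_n)=\frac1{(2\pi i)^{n+1}}\oint\Phi(x)\,
   (x_0-h)^{-1}a_1(x_1-h)^{-1}\cdots a_n(x_n-h)^{-1}\,dx .
\]
Thus $x_j$ stands for multiplication by $h$ in the $j$-th gap. Write
$s=x_1-x_0$ and $t=x_2-x_1$. These variables stand for $\nabla$ acting on the
first and on the second factor, which defines $K(\nabla)$ and
$H(\nabla^1,\nabla^2)$. Finally,
\[
 \square^\Re h=\tfrac12(\delta h\otimes\delta^*h+\delta^*h\otimes\delta h),
 \qquad
 \square^\Im h=\tfrac12(\delta h\otimes\delta^*h-\delta^*h\otimes\delta h).
\]

\subsection{Proof of \eqref{modular}}
Let $\beta(x)=(r+e^{-x})^{-1}$, so that $b_r=\beta(h)$. Write
$\beta_i=\beta(x_i)$, and $\beta_{01},\beta_{12},\beta_{012}$ for the divided
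differences. Applying the Leibniz rule to the Cauchy integral for $\beta(h)$
gives
\begin{equation}\label{chain}
\begin{split}
 \lap b_r&=\beta_{01}(\lap h)+2\beta_{012}(\square^\Re h),\\
 \delta^*(b_r)\,\delta(b_r)
   &=(\beta_{01}\beta_{12})(\square^\Re h-\square^\Im h).
\end{split}
\end{equation}
We insert this into \eqref{K}, and abbreviate
$\langle f\rangle=\int_0^\infty f\,r\,dr$. The integrals that occur converge
locally uniformly for $|\Im x_j|<\pi/2$, so they commute with the Cauchy
integrals. All of them follow from one evaluation by partial fractions:
\begin{equation}\label{basic}
 \int_0^X\beta_0\beta_1\,r\,dr
   =\log X+\frac{x_0+x_1}2-\frac s2\coth\frac s2+o(1),\qquad X\to\infty .
\end{equation}
First, it gives
\[
 \ell(s):=\langle(\beta_1-\beta_0)^2\rangle=s\coth(s/2)-2 .
\]
Next, $\beta_2-\beta_0=s\beta_{01}+t\beta_{12}$ and
$(s+t)\beta_{012}=\beta_{12}-\beta_{01}$. So by polarization
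\begin{align*}
 J(s,t)&:=\langle\beta_{01}\beta_{12}\rangle
    =\frac{\ell(s+t)-\ell(s)-\ell(t)}{2st},\\
 I(s,t)&:=\langle(\beta_2-\beta_0)\beta_{012}\rangle
    =\frac1{s+t}\Bigl(\frac{\ell(t)}t-\frac{\ell(s)}s+(s-t)J(s,t)\Bigr).
\end{align*}
Finally, for $x_0=x_1=x$ the right side of \eqref{basic} is
$\log X+x-1+o(1)$. Its first and second divided differences give
\begin{equation}\label{affine}
 \langle(\beta_0+\beta_1)\beta_{01}\rangle=1,\qquad
 \langle(\beta_0+\beta_2)\beta_{012}\rangle+J=0 .
\end{equation}

On the term $\lap h$, the factors surrounding $\lap(b_r)$ in $\cK_k^+$ and in
$\cK_k^-$ act, respectively, as
\[
 e^{-(x_0+x_1)/2}\beta_0\beta_1=\frac{\beta_1-\beta_0}{2\sinh(s/2)},\qquad
 r\beta_0\beta_1=\frac{\beta_0+\beta_1}2
     -\coth\Bigl(\frac s2\Bigr)\frac{\beta_1-\beta_0}2 .
\]
On $\square^\Re h$ they act in the same way, with $x_2$ and $s+t$ in place of
$x_1$ and $s$. Using \eqref{chain} and \eqref{affine}, we read off
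\eqref{modular} with
\begin{align}
 K_+&=-\frac{\ell(s)}{2s\sinh\frac s2},&
 H_+^\Re&=-\frac{I(s,t)}{\sinh\frac{s+t}2},&
 H_+^\Im&=0,\label{plus}\\
 K_-&=\tfrac12+\cosh\bigl(\tfrac s2\bigr)K_+,&
 H_-^\Re&=\cosh\bigl(\tfrac{s+t}2\bigr)H_+^\Re,&
 H_-^\Im&=-J(s,t).\label{minus}
\end{align}
This completes the proof of Theorem \ref{Tcurv}. \qed

\subsection{Comparison with \cite{LM}}
Put $u=e^s$, $v=e^t$ and
\[
 A=\frac1{v-1}-\frac1{uv-1},\qquad B=\frac1{u-1}-\frac1{uv-1}.
\]
Since $\ell(s)=s-2+2s/(u-1)$, we get
\[
 -J=\frac As+\frac Bt-\frac1{st},\qquad
 I=\frac As-\frac Bt+\frac{t-s}{st(s+t)} .
\]
These are the functions $H_\gamma^\Im$ and $H_\gamma^\Re$ of
\cite[\S4.6]{LM}. Consequently \eqref{minus} consists of their $K_{0,1}$,
$H^\Re_{0,1}$ and $H^\Im_{0,1}$, while $K_+=u^{1/2}K_{0,0}$ and
$H_+^\Re=(uv)^{1/2}H^\Re_{0,0}$. The square roots appear because $K_{0,0}$ and
$H^\Re_{0,0}$ belong to the conjugate operator $k^2\partial\partial^*$, as
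explained in \cite[\S4.7]{LM}.

For the determinant, note that
$\|\delta b_r\|_2^2=-\vp((\beta_{01}\beta_{12})(\square^\Re h))$. Under the
trace we may put $x_2=x_0$, and $J(s,-s)=\ell(s)/s^2$. Also
$\vp(h\lap h)=-\vp(\delta h\,\delta^*h)$. With
$K_2(s)=\frac13-2\ell(s)/s^2$, formula \eqref{energy} therefore reads, for
$\mu>0$,
\begin{equation}\label{polyakov}
\begin{split}
 \log\Det P^+={}&-\tfrac12|q|\log(2\mu\,\Im\tau)-\tfrac12|q|\,\vp(h)\\
 &-\frac{|\rho|}{16\pi\Im\tau}\Bigl(\tfrac13\vp(h\lap h)
     +\vp\bigl(K_2(\nabla^1)(\square^\Re h)\bigr)\Bigr).
\end{split}
\end{equation}
This is \cite[Theorem 1.15]{LM}. The additive constant is printed there with
the opposite sign; the sign above agrees with the value of $\zeta'(0)$ in
\cite[Prop.~1.5]{LM}.

\end{document}
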